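\documentclass[12pt]{amsart}
\usepackage{fullpage, amssymb, hyperref}

\title[Cuspidal representations in arbitrary rank]{Cuspidal Representations of General Linear Groups of Arbitrary Rank over Discrete Valuation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G25, 20C15, 22E50}
\keywords{Cuspidal representations; general linear groups; finite rings}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorema}{Theorem~A}
\newtheorem*{theoremb}{Theorem~B}
\newtheorem*{theoremc}{Theorem~C}
\newtheorem*{theoremd}{Theorem~D}
\newtheorem*{theoreme}{Theorem~E}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Oh}{\mathfrak{o}}
\newcommand{\OO}{\mathfrak{O}}
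\newcommand{\PP}{\mathfrak{P}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varpi}

\begin{document}

\begin{abstract}
Let $\Oh_k$ be a finite quotient of the ring of integers of a non-Archimedean local field.
We classify the cuspidal representations of $\GL_n(\Oh_k)$, in the sense of Aubert, Onn, Prasad and Stasinski, for every $n$, every $k$ and every residue characteristic.
Each of them is induced from the unit group of a subring.
We determine the form of their dimensions and of their characters on regular elliptic elements.
In large residue characteristic the parameters are described by matrices over $\Oh_k$ with no invariant direct summand.
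For $k\geq 2$, the logarithm to base $q=|\Oh_1|$ of the number of cuspidal representations has order $kn^2/\ell$, where $\ell$ is the least prime factor of $n$, and all of them are strongly cuspidal only when $n$ is prime.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Green's description of the characters of $\GL_n(\F_q)$ rests on the cuspidal representations \cite{Green}.
Whatever the value of $n$, these are indexed by Galois orbits of characters of $\F_{q^n}^\times$.

Let $\Oh$ be the ring of integers of a non-Archimedean local field $F$, with uniformizer $\p$ and residue field $\F_q$ of characteristic $p$.
Put $\Oh_k=\Oh/\p^k\Oh$, $V=\Oh_k^n$, $A=M_n(\Oh_k)$ and $G=\GL_n(\Oh_k)$.
Since $k=1$ is Green's case, we assume throughout that $n,k\geq 2$.
Aubert, Onn, Prasad and Stasinski \cite{AOPS} call an irreducible representation of $G$ \emph{cuspidal} if none of its twists occurs in a geometrically or infinitesimally induced representation.
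They prove that for prime $n$ the cuspidal representations are the \emph{strongly cuspidal} ones, and that strongly cuspidal representations are indexed by characters of an unramified torus.
Among composite $n$ they treat $\GL_4(\Oh_2)$, where further cuspidal representations appear.

Later work constructs the regular representations of $G$ \cite{KOS,SS} and describes the case $k=2$ in terms of centralizers of matrices \cite{Singla}.
The Jordan decomposition of Hill \cite{Hill} reduces the study of all irreducible representations to that of representations with nilpotent orbit.
It has been refined by Crisp, Meir and Onn \cite{CMO} and, for even $k$, by Chen \cite{Chen}.
The nilpotent case is left open by these reductions, and with it the classification of cuspidal representations for composite $n$.

In this article we remove the hypothesis that $n$ is prime.
Our parameters, called \emph{data}, are triples $\dd=(C,Z,\chi)$ in which $C$ is a subalgebra of $A$, $Z$ is a nilpotent ideal of $C$, and $\chi$ is a linear character of $1+Z$.
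They are obtained from $(A,0,1)$ by repeating a single step: extend the character to a larger ideal, which is given by an explicit formula, and replace the algebra by the stabilizer of the extension (Definition~\ref{defn:datum}).
The first step selects a matrix $\beta\in M_n(\F_q)$.
Let $\bar C$ be the quotient of $C$ by its radical.
For a direct summand $N$ of $V$ with $0\neq N\neq V$, put
\[
\uu_N=\{x\in A\mid xV\subset N,\ xN=0\}.
\]
We call the datum \emph{elliptic} if
\begin{enumerate}
\item[(E1)] $\beta$ has no eigenvalue in $\F_q$;
\item[(E2)] $\bar C$ is simple, say $\bar C\cong M_m(\F_{q^d})$;
\item[(E3)] every $N$ for which $\chi$ is trivial on $1+(Z\cap\uu_N)$ is the image of an idempotent of $C$.
\end{enumerate}
An elliptic datum determines a representation $\kappa_\dd$ of $C^\times$, which extends a Heisenberg representation.
Our main result is proved in Section~\ref{sec:cuspidal}.

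\begin{theorema}
For all $n,k\geq 2$ and all $F$, the map
\[
(\dd,\sigma)\mapsto \Ind_{C^\times}^{G}(\kappa_\dd\otimes\sigma)
\]
is a canonical bijection from the $G$-conjugacy classes of pairs consisting of an elliptic datum $\dd$ and a cuspidal representation $\sigma$ of $\bar C^\times\cong\GL_m(\F_{q^d})$ to the isomorphism classes of cuspidal representations of $G$.
\end{theorema}

By Green's theorem, $\sigma$ may be replaced by a Galois orbit of norm-primitive characters of $\F_{q^{md}}^\times$.
The integer $md$ also governs the dimension and the character.
Let $\OO$ be the unramified extension of $\Oh$ of degree $n$, and embed $\OO_k=\OO/\p^k\OO$ in $A$.
An element of $\OO_k^\times$ is \emph{regular elliptic} if its reduction generates $\F_{q^n}$ over $\F_q$.
In Section~\ref{sec:characters} we prove

\begin{theoremb}
Let $\rho$ be the cuspidal representation attached to $(\dd,\sigma)$, and put $f=md$.
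Then $f>1$, $f$ divides $n$, and for some integer $a\geq 0$
\[
\dim\rho=q^a\,\frac{(q-1)(q^2-1)\cdots(q^n-1)}{q^f-1}.
\]
If $f<n$, the character of $\rho$ vanishes on all regular elliptic elements.
If $f=n$, there are a character $\omega$ of $\OO_k^\times$ and a sign $\epsilon$ such that
$\tr\rho(u)=\epsilon\sum_{\gamma\in\Gal(\OO/\Oh)}\omega({}^\gamma u)$
for all regular elliptic $u$.
\end{theoremb}

Strong cuspidality asks that a matrix over $\F_q$ be irreducible.
When $p$ is large, cuspidality has a similar description over $\Oh_k$.
Call $X\in A$ \emph{irreducible} if it preserves no direct summand of $V$ other than $0$ and $V$.
Let $\mathcal S$ be the set of similarity classes of irreducible matrices whose reduction has no eigenvalue in $\F_q$, and let $c(n,k)$ be the number of cuspidal representations of $G$.
Section~\ref{sec:matrices} contains the proof of

\begin{theoremc}
Suppose that $p\geq nk$.
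Each $X\in A$ determines a datum $\dd(X)$, and this gives a surjection from $\mathcal S$ to the set of conjugacy classes of elliptic data.
The fibre over $\dd$ is in bijection with the monic irreducible polynomials of degree $m$ over $\F_{q^d}$.
In particular $(1-q^{-2})|\mathcal S|\leq c(n,k)\leq|\mathcal S|$.
\end{theoremc}

One might hope for a list as short as the one for prime $n$, where $c(n,k)<|\OO_k^\times|<q^{kn}$.
The next result, proved in Section~\ref{sec:complexity}, rules this out.

\begin{theoremd}
Let $\ell$ be the least prime factor of $n$. For all $n,k\geq2$ and all $F$,
\[
\frac{1}{2000}\cdot\frac{kn^2}{\ell}\leq\log_q c(n,k)\leq 2\cdot\frac{kn^2}{\ell}.
\]
Moreover, every cuspidal representation of $G$ is strongly cuspidal if and only if $n$ is prime.
\end{theoremd}

Theorem~A is deduced from a result on arbitrary irreducible representations, which is established in Section~\ref{sec:units}.
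It applies to $G$, and more generally to the automorphism group of any finite $\Oh$-module.

\begin{theoreme}
Let $R$ be a finite $\Oh_k$-algebra.
The irreducible representations of $R^\times$ are in bijection with the conjugacy classes of pairs $(\dd,\sigma)$, where $\dd=(C,Z,\chi)$ is a datum of $R$ and $\sigma$ is an irreducible representation of $\bar C^\times$.
The representation attached to $(\dd,\sigma)$ is $\Ind_{C^\times}^{R^\times}(\kappa_\dd\otimes\sigma)$.
Its dimension is a power of $q$ times $\dim\sigma\cdot|R^\times|_{p'}/|\bar C^\times|_{p'}$.
\end{theoreme}

\begin{remark*}
The reduction behind Theorem~E is modelled on the proofs of Gutkin's conjecture for nilpotent algebras by Halasi \cite{Halasi} and Boyarchenko \cite{Boyarchenko}; see \cite{AD} for split basic algebras.
We replace invariance under conjugation by the stronger condition $\chi(1+ax)=\chi(1+xa)$, and this is what allows matrix algebras in $\bar C$ and mixed characteristic.
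For large $p$, Jackson \cite{Jackson} has shown that the dimensions for $G$ are given by finitely many polynomials in $q$.
For strongly cuspidal representations the character formula of Theorem~B is \cite[Theorem~C]{AOPS}, which rests on \cite{Gerardin}.
Theorem~C is in the spirit of the orbit method \cite{Howe}, and the ``if'' part of Theorem~D is \cite[Theorem~A]{AOPS}.

Like the simple characters of \cite{BK}, data are defined recursively.
We obtain a description by matrices only for $p\geq nk$, and we do not give a closed formula for $c(n,k)$.
\end{remark*}

\section{Notations and preliminaries}
\label{sec:prelim}

Representations are complex. Put $K_0=G$ and $K_r=1+\p^rA$ for $r\geq 1$.
Fix an additive character $\psi$ of $F$ that is trivial on $\Oh$ but not on $\p\inv\Oh$.
The additive characters of $A$ are
\[
\xi_X(y)=\psi(\p^{-k}\tr(Xy)),\qquad X\in A.
\]
For $r\geq k/2$, we also write $\xi_X$ for the character $1+y\mapsto\xi_X(y)$ of $K_r$.
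It depends only on $X$ modulo $\p^{k-r}$.
The characters of $K_{k-1}$ in an irreducible representation $\rho$ thus form a similarity class $\Omega_1(\rho)\subset M_n(\F_q)$.
One calls $\rho$ strongly cuspidal if this class has irreducible characteristic polynomial.

By a \emph{summand} we mean a direct summand $N$ of $V$ other than $0$ and $V$.
Put $U_N=1+\uu_N$.
The character $\xi_X$ is trivial on $\uu_N$ if and only if $XN\subset N$.
By Frobenius reciprocity, the definition of cuspidality in \cite[Section~4.1]{AOPS} reads as follows: no twist of $\rho$ by a character of the determinant has a nonzero vector fixed by some $U_N$, or by the pointwise stabilizer of a proper submodule of $V$.

\begin{lemma}\label{lemma:basic}
An irreducible representation $\rho$ has a nonzero vector fixed by the pointwise stabilizer of some proper submodule if and only if $\Omega_1(\rho)$ is singular.
It is cuspidal if and only if $\Omega_1(\rho)$ has no eigenvalue in $\F_q$ and $\rho^{U_N}=0$ for all summands $N$.
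\end{lemma}
\begin{proof}
It suffices to consider maximal submodules $V'$.
The pointwise stabilizer of $V'$ lies in $K_{k-1}$, and $\xi_\beta$ is trivial on it exactly when the image of $\beta$ lies in $V'/\p V$.
This gives the first assertion.
Twisting translates $\Omega_1(\rho)$ by an arbitrary scalar and does not change the restriction to $U_N$, which gives the second.
\end{proof}

We use the following facts from \cite{Isaacs}.
Let $H$ be a normal subgroup of a finite group $\Gamma$, and $\eta$ an irreducible representation of $H$.
Induction is a bijection from the irreducible representations of the stabilizer of $\eta$ which contain $\eta$ to those of $\Gamma$ which contain $\eta$.
If $\eta$ extends to a representation $\kappa$ of $\Gamma$, the latter are the pairwise distinct $\kappa\otimes\sigma$, with $\sigma$ irreducible for $\Gamma/H$.
If $H$ is a $p$-group and $\eta$ is $\Gamma$-stable, then $\eta$ extends to $\Gamma$ as soon as it extends to a Sylow $p$-subgroup \cite[Corollaries~6.28 and~11.31]{Isaacs}.

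\section{Unit groups of finite algebras}
\label{sec:units}

In this section an algebra is a finite $\Oh_k$-algebra with identity, and subalgebras contain the identity.
For an algebra $C$ we write $J$ for its radical, $H=1+J$ and $\bar C=C/J$.
Thus $\bar C\cong\prod_iM_{m_i}(\F_{q^{d_i}})$ and $C^\times/H=\bar C^\times$.

\subsection{Triples and their refinements}

\begin{defn}[Triple]
A \emph{triple} $(C,Z,\chi)$ consists of an algebra $C$, a two-sided ideal $Z\subset J$, and a linear character $\chi$ of $1+Z$ such that
\[
\chi(1+ax)=\chi(1+xa)\quad\text{for all }a\in C,\ x\in Z.
\]
\end{defn}

Taking $a$ to be a unit shows that $\chi$ is invariant under $C^\times$.
For $a,b\in C$ with $ab,ba\in Z$, put
\[
\{a,b\}=\chi(1+ab)\chi(1+ba)\inv=\{b,a\}\inv .
\]
This symbol is trivial if $a$ or $b$ lies in $Z$.
Multiplying out gives two identities, familiar from Dennis--Stein symbols, which hold whenever their terms are defined:
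\begin{align}
\{a,b\}\{a,b'\}&=\{a,b+b'+bab'\},\label{eq:add}\\
\{ab,c\}&=\{a,bc\}\{b,ca\}.\label{eq:mult}
\end{align}

\begin{lemma}\label{lemma:additive}
Let $a\in C$, and let $I\subset M$ be additive subgroups of $C$ with $MaM\subset I$.
If $\{a,\cdot\}$ is defined on $M$ and trivial on $I$, then it is a homomorphism on $M$.
\end{lemma}
\begin{proof}
For $b\in M$ the element $1+ba$ is a unit, so $z\mapsto z+baz$ permutes $I$.
By \eqref{eq:add}, $\{a,b\}$ therefore depends only on $b$ modulo $I$.
Now apply \eqref{eq:add} again.
\end{proof}

Define
\[
Z^+=\{x\in J\mid Jx+xJ\subset Z\},\qquad
Z'=\{x\in Z^+\mid \{x,y\}=1\text{ for all }y\in Z^+\}.
\]
Then $Z\subset Z'\subset Z^+$, and $Z^+$ is an ideal of $C$.

\begin{prop}\label{prop:refine}
Let $(C,Z,\chi)$ be a triple.
\begin{enumerate}
\item The symbol is bi-additive on $Z^+\times J$. For $x\in Z^+$, $y\in J$ and $a\in C$,
\begin{equation}\label{eq:balanced}
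\{ax,y\}=\{x,ya\},\qquad \{xa,y\}=\{x,ay\}.
\end{equation}
In particular $Z'$ is an ideal of $C$.
\item For $x\in Z^+$ and $y\in J$, the commutator $(1+x)\inv(1+y)(1+x)(1+y)\inv$ lies in $1+Z$, and the value of $\chi$ on it is $\{y,x\}$.
\item The character $\chi$ extends to $1+Z'$. For any extension $\chi'$, the set
\[
C'=\{a\in C\mid\chi'(1+ax)=\chi'(1+xa)\text{ for all }x\in Z'\}
\]
is a subalgebra, $(C',Z',\chi')$ is a triple, and $C'^\times$ is the stabilizer of $\chi'$ in $C^\times$.
\item If $Z'=Z$, then $J^2\subset Z$ and the symbol is nondegenerate on $J/Z$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Apply Lemma~\ref{lemma:additive} with $I=Z$, and with $M=J$ or $M=Z^+$.
The identities \eqref{eq:balanced} follow from \eqref{eq:mult}, because $xy$ and $yx$ lie in $Z$.

(2) Put $g=1+y$, $w=xg\inv$ and $v=(1+w)\inv$. Then
\[
1+x=(1+w)(1+vwy),\qquad g(1+x)g\inv=(1+w)(1+vyw).
\]
The commutator is thus $(1+vwy)\inv(1+vyw)\in1+Z$.
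We have $\chi(1+vyw)=\chi(1+ywv)$ and $vw=wv\equiv x$ modulo $Z$.
Hence the value of $\chi$ is $\{y,wv\}=\{y,x\}$.

(3) By (2), the group $(1+Z')/\ker\chi$ is abelian, so $\chi$ extends.
Let $\{\ ,\ \}'$ be the symbol formed with $Z'$ and $\chi'$.
It satisfies \eqref{eq:add} and \eqref{eq:mult}, whose proofs use only that $\chi'$ is a character, and it is trivial on $Z'\times Z'$.
Lemma~\ref{lemma:additive}, with $I=Z'$ and $M=C$, shows that $C'$ is an additive subgroup.
By \eqref{eq:mult} it is closed under multiplication.
It contains $Z'$ and the centre of $C$, and $Z'$ is a nilpotent ideal in it.
Finally, a unit $g$ lies in $C'$ exactly when $\chi'(1+gxg\inv)=\chi'(1+x)$ for all $x\in Z'$, and $C'^\times=C'\cap C^\times$ by finiteness.

(4) By \eqref{eq:balanced}, $\{x,yy'\}=\{xy,y'\}=1$ for $x\in Z^+$ and $y,y'\in J$.
If $J^2\not\subset Z$, choose $i\geq 2$ maximal with $J^i\not\subset Z$.
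Then $J^i\subset Z^+\cap J^2\subset Z'=Z$, a contradiction.
So $Z^+=J$, and the radical of the symbol is $Z$.
\end{proof}

We call $(C',Z',\chi')$ a \emph{refinement} of $(C,Z,\chi)$, and we call a triple \emph{terminal} if $Z'=Z$.

\begin{defn}[Datum]\label{defn:datum}
A \emph{datum} of an algebra $R$ is a terminal triple obtained from $(R,0,1)$ by successive refinements.
\end{defn}

Refining a triple that is not terminal enlarges the ideal, so the process always stops.
A datum $(C,Z,\chi)$ determines the chain that leads to it, because each character in the chain is a restriction of $\chi$.
By Proposition~\ref{prop:refine}(3), the stabilizer of the datum in $R^\times$ is $C^\times$.

\subsection{Heisenberg representations}

Let $(C,Z,\chi)$ be terminal.
By Proposition~\ref{prop:refine}, $H/(1+Z)\cong J/Z$ is abelian and its commutator pairing is nondegenerate.
So $H$ has a unique irreducible representation $\eta$ containing $\chi$.
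The character of $\eta$ is $|J/Z|^{1/2}\chi$ on $1+Z$ and is zero elsewhere.
The group $J/Z$ is an $\F_q$-vector space, on which $\{tx,y\}=\{x,ty\}$ and $\{tx,x\}=1$ for $t\in\F_q$.
The symbol therefore comes from a symplectic form over $\F_q$, and $\dim\eta$ is a power of $q$.

\begin{lemma}\label{lemma:scalar}
Let $e_1,\dots,e_s$ be orthogonal idempotents of $C$ with sum $1$, and put $U=1+\bigoplus_{i<j}e_iCe_j$.
Then $\eta^{U\cap H}\neq0$.
If $u\in U$ and $T$ is an invertible operator with $T\eta(h)T\inv=\eta(uhu\inv)$ for all $h\in H$, then $T$ acts on $\eta^{U\cap H}$ by a scalar.
\end{lemma}
\begin{proof}
For $x\in e_iZe_j$ with $i\neq j$ we have $\chi(1+x)=\chi(1+e_ix)=\chi(1+xe_i)=1$.
So $\chi$ is trivial on $U\cap(1+Z)$.
By \eqref{eq:balanced}, the block $e_i(J/Z)e_j$ is dual to $e_j(J/Z)e_i$ and orthogonal to all other blocks.
The character formula now gives
\[
\dim\eta^{U\cap H}=\prod_i|e_i(J/Z)e_i|^{1/2}.
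\]
This is the dimension of the Heisenberg representation of $L=1+\bigoplus_ie_iJe_i$, so $\eta^{U\cap H}$ is irreducible under $L$.
Commutators of $U$ with $L$ lie in $U\cap H$.
Hence $T$ preserves $\eta^{U\cap H}$ and commutes with $L$ on it, and Schur's lemma applies.
\end{proof}

As in \cite{SS}, we extend $\eta$ by first extending it to a Sylow subgroup.

\begin{prop}\label{prop:extend}
The representation $\eta$ has an extension $\kappa$ to $C^\times$ whose determinant has $p$-power order.
It is unique unless $M_2(\F_2)$ is a factor of $\bar C$.
\end{prop}
\begin{proof}
Take the $e_i$ in Lemma~\ref{lemma:scalar} to be primitive, so that $UH$ is a Sylow $p$-subgroup of $C^\times$.
The representation $\eta$ is $C^\times$-stable.
For $u\in U$, let $T_u$ be the unique operator as in the lemma that is the identity on $\eta^{U\cap H}$.
By uniqueness, $u\mapsto T_u$ is a homomorphism and agrees with $\eta$ on $U\cap H$.
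So $\eta$ extends to $UH$, and hence to $C^\times$.
As $\dim\eta$ is a power of $p$, a twist removes the prime-to-$p$ part of the determinant.
Two extensions so normalized differ by a character of $\bar C^\times$ of $p$-power order.
Among finite general linear groups, only $\GL_2(\F_2)$ has a nontrivial such character.
\end{proof}

For a datum $\dd$ we denote this extension by $\kappa_\dd$.
In the exceptional case we choose one extension for each conjugacy class of data.

\begin{proof}[Proof of Theorem~E]
Let $(C,Z,\chi)$ be a triple.
In a representation of $C^\times$ on which $1+Z$ acts by $\chi$, the normal subgroup $1+Z'$ acts through extensions of $\chi$.
By Proposition~\ref{prop:refine}(3) and Clifford theory, the irreducible representations of $C^\times$ containing $\chi$ correspond under induction to the $C^\times$-classes of pairs formed by a refinement $(C',Z',\chi')$ and an irreducible representation of $C'^\times$ containing $\chi'$.
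Iterate this, starting from $(R,0,1)$.
For a terminal triple, the irreducible representations containing $\chi$ are those containing $\eta$, namely the $\kappa\otimes\sigma$.
The assertion on dimensions holds because $\dim\eta$, $|R^\times|_p$ and $|C^\times|_p$ are powers of $q$.
\end{proof}

\section{Cuspidality and ellipticity}
\label{sec:cuspidal}

From now on $R=A$.
For the triple $(A,0,1)$ we have $Z'=Z^+=\p^{k-1}A$.
The first refinement is thus given by a character $\xi_\beta$ of $K_{k-1}$, and its algebra is the preimage of the centralizer of $\beta\in M_n(\F_q)$.
Every representation $\rho$ attached to the datum has $\beta\in\Omega_1(\rho)$.

\subsection{Three lemmas}

The first lemma uses the Gauss sum of \cite[Section~7]{AOPS}.

\begin{lemma}\label{lemma:gauss}
If a datum satisfies \textup{(E1)}, then the centre of every simple factor of $\bar C$ is larger than $\F_q$.
In particular $\kappa_\dd$ is canonical.
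\end{lemma}
\begin{proof}
Put $\rho=\Ind_{C^\times}^G\kappa_\dd$, and let $\mathcal W(x)=\sum_{g\in G}\xi_x(g)\rho(g)$ for $x\in A$.
Then $\mathcal W(hx)=\mathcal W(x)\rho(h)\inv$ for $h\in G$.
If $x\notin G$, averaging over the pointwise stabilizer of $xV$ and using Lemma~\ref{lemma:basic} gives $\mathcal W(x)=0$.
Being a Fourier transform of a nonzero function, $\mathcal W$ is not identically zero.
So the scalar $\mathcal W(1)$ is nonzero, and taking its trace gives
\[
\sum_{g\in C^\times}\xi_1(g)\tr\kappa_\dd(g)\neq0.
\]
Replacing $g$ by $g(1+y)$ with $y\in\p^{k-1}A$ multiplies a term by $\xi_g(y)\xi_\beta(y)$.
Hence only cosets $gK_{k-1}$ with $g\equiv-\beta$ modulo $\p$ contribute.
The image of $C$ in $M_n(\F_q)$ therefore contains $\beta$, and it also centralizes $\beta$.
As $\bar C$ is a quotient of this image, the centre of each simple factor contains an eigenvalue of $\beta$.
\end{proof}

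Let $\F$ be a finite field.
For a subspace $0\neq W\subsetneq\F^m$, define $\uu_W\subset M_m(\F)$ in the same way as $\uu_N$.
We identify characters of $\uu_W$ with characters of $1+\uu_W$.
For $Y\in M_m(\F)$ let $\psi_Y(y)=\psi_\F(\tr Yy)$, where $\psi_\F$ is a fixed nontrivial additive character of $\F$.

\begin{lemma}\label{lemma:finite}
Let $\phi$ be a nontrivial character of $\uu_W$.
\begin{enumerate}
\item Every cuspidal representation $\sigma$ of $\GL_m(\F)$ contains $\phi$.
\item Every $Y\in M_m(\F)$ with irreducible characteristic polynomial has a conjugate $Y'$ such that $\psi_{Y'}$ restricts to $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Characters of $\uu_W$ correspond to linear maps $W\to\F^m/W$, and the stabilizer of $W$ is transitive on maps of given rank.
Let $r\geq1$ be the rank of $\phi$.
Choose $I\subset\{1,\dots,m-1\}$ with $|I|=\dim W$ such that exactly $r$ elements $i\in I$ have $i+1\notin I$.
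This is possible because $r\leq\min(\dim W,m-\dim W)$.
We may assume that $W$ is spanned by the basis vectors indexed by $I$, and it is enough to produce one character of rank $r$.

For (2), conjugate $Y$ to a companion matrix that sends the $i$th basis vector to the next one for $i<m$.
The induced map $W\to\F^m/W$ has rank $r$.

For (1), let $P$ be the group of invertible matrices with last row $(0,\dots,0,1)$. It contains $1+\uu_W$.
By \cite{Gelfand}, $\sigma|_P$ is induced from the character $g\mapsto\psi_\F(\sum_ig_{i,i+1})$ of the upper unitriangular group.
By Mackey's formula, $\sigma$ contains every character of $1+\uu_W$ that agrees with this one on the unitriangular elements.
One of them is $1+x\mapsto\psi_\F(\sum_{i\in I,\,i+1\notin I}x_{i,i+1})$, which has rank $r$.
\end{proof}

\begin{lemma}\label{lemma:proper}
Let $C\subset A$ be a subalgebra with $\bar C=M_m(\F)$, and let $N$ be a summand that is not the image of an idempotent of $C$.
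Then the image $\bar\uu$ of $C\cap\uu_N$ in $\bar C$ is either zero or a proper subgroup of some $\uu_W$.
In the second case, every character of $\bar\uu$ extends to a nontrivial character of $\uu_W$.
\end{lemma}
\begin{proof}
Suppose $\bar\uu\neq0$, and let $W$ be the span of $\bar\uu\,\F^m$.
Since $\bar\uu^2=0$, we have $W\neq\F^m$ and $\bar\uu\subset\uu_W$.
Assume that $\bar\uu=\uu_W$.
The right ideal of $C$ generated by $C\cap\uu_N$ then maps onto the set of matrices with image in $W$.
It therefore contains an idempotent $e$ whose image in $\bar C$ has rank $\dim W$, and $eV\subset N$.
Likewise, the left ideal generated by $C\cap\uu_N$ contains an idempotent $e'$ whose image has rank $m-\dim W$, and $N\subset(1-e')V$.
The idempotents $e$ and $1-e'$ are conjugate in $C$, so $|eV|=|(1-e')V|$.
This forces $N=eV$, contrary to hypothesis.
The last assertion holds because a character of a proper subgroup has more than one extension.
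\end{proof}

\subsection{Proof of Theorem~A}

Let $\rho=\Ind_{C^\times}^G\tau$ with $\tau=\kappa\otimes\sigma$, as in Theorem~E.
By Lemma~\ref{lemma:basic}, (E1) is necessary for cuspidality, so we assume it.
By the same lemma and Mackey's formula, $\rho$ is cuspidal if and only if $\tau^{Q_N}=0$ for every summand $N$, where $Q_N=1+(C\cap\uu_N)$.
We must show that this is equivalent to (E2), (E3) and the cuspidality of $\sigma$.

Suppose first that $N=eV$ for an idempotent $e\in C$.
Then $Q_N=1+eC(1-e)$.
By Lemma~\ref{lemma:scalar}, $Q_N$ acts on the nonzero space $\kappa^{Q_N\cap H}$ by a character $\phi$ of $\bar e\bar C(1-\bar e)$.
This character is invariant under conjugation by the units of $C$ that commute with $e$.
By Lemma~\ref{lemma:gauss} there is a central element $t\in\bar C$ such that $t$ and $t-1$ are both invertible.
Conjugating by a lift of $t\bar e+1-\bar e$ gives $\phi(tx)=\phi(x)$ for all $x$, so $\phi=1$.
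Consequently
\[
\tau^{Q_N}=\kappa^{Q_N\cap H}\otimes\sigma^{1+\bar e\bar C(1-\bar e)}.
\]
If $\bar C$ is not simple, we can take $\bar e$ central, and this space is nonzero.
If $\bar C$ is simple, the groups $1+\bar e\bar C(1-\bar e)$ are the unipotent radicals of the maximal parabolic subgroups of $\bar C^\times$.
Thus $\tau^{Q_N}=0$ for all $N$ of this kind if and only if (E2) holds and $\sigma$ is cuspidal.

Assume these two conditions, and let $N$ be any other summand.
If $\chi$ is nontrivial on $1+(Z\cap\uu_N)$, then $\tau^{Q_N}=0$.
If $\chi$ is trivial there, the character formula for $\eta$ shows that $\kappa^{Q_N\cap H}\neq0$.
This space contains a character $\phi$ of the abelian group $Q_N/(Q_N\cap H)=1+\bar\uu$.
By Lemmas~\ref{lemma:proper} and~\ref{lemma:finite}(1), $\sigma$ contains $\phi\inv$, and so $\tau^{Q_N}\neq0$.
The remaining condition is therefore exactly (E3).
\qed

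\section{Dimensions and characters}
\label{sec:characters}

Fix an elliptic datum.
Let $\mu\subset\OO_k^\times$ be the subgroup of elements of order prime to $p$, which we identify with $\F_{q^n}^\times$.

\begin{lemma}\label{lemma:trace}
If $\OO_k\subset C$, there are a character $\omega_0$ of $\OO_k^\times$ and a sign $\epsilon_0$ such that $\tr\kappa(u)=\epsilon_0\omega_0(u)$ for all regular elliptic $u$.
\end{lemma}
\begin{proof}
The $\F_{q^n}$-bimodule $J/Z$ is the direct sum of the spaces
\[
P_i=\{x\mid xt=t^{q^i}x\text{ for all }t\in\F_{q^n}\},\qquad i\in\mathbf Z/n\mathbf Z.
\]
By \eqref{eq:balanced}, $P_i$ is dual to $P_{-i}$ and orthogonal to the other summands.
Averaging over $\mu$ shows that $P_0$ is the image of the centralizer of $\mu$ in $J$, which is $\p\OO_k$.
The symbol is trivial on commuting elements, so $P_0=0$.
Hence $1+\p\OO_k\subset1+Z$ acts by $\chi$, and it remains to consider $\mu$.

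The representation $\eta$ is the tensor product of the Heisenberg representations $\eta_i$ of the preimages $H_i$ of $P_i+P_{-i}$, for $0<i\leq n/2$.
Each $\eta_i$ extends to $\mu H_i$. Let $\kappa_i$ be the restriction of an extension to $\mu$.
Then $\kappa|_\mu$ is a twist of $\bigotimes_i\kappa_i$.
The subgroup $\mu_i=\{t\mid t^{q^i}=t\}$ acts trivially on $P_i+P_{-i}$ and on $(1+Z)/\ker\chi$.
Having order prime to $p$, it acts trivially on $H_i/\ker\chi$.
After a twist we may therefore regard $\kappa_i$ as a representation of $\mu/\mu_i$. Let $\nu$ be the order of this group.

An element $t\notin\mu_i$ fixes no nonzero vector of $P_i+P_{-i}$.
Computing its trace on $\End(\eta_i)$, in the basis given by coset representatives, we get $|\tr\kappa_i(t)|^2=1$.
If $i<n/2$, then $\dim\eta_i$ is a power of $q^n$ and $\nu$ divides $q^n-1$.
If $i=n/2$, then $\dim\eta_i$ is a power of $q^{n/2}$ and $\nu=q^{n/2}+1$.
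In both cases $\dim\eta_i=s\nu\pm1$ for an integer $s$.
Subtracting $s$ copies of the regular character from $\tr\kappa_i$ leaves a virtual character of norm $1$.
So, outside $\mu_i$, the function $\tr\kappa_i$ is a fixed sign times a linear character.
The $\mu$-component of a regular elliptic element lies in no $\mu_i$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Lemma~\ref{lemma:gauss} gives $d>1$.
The only simple $C$-module has dimension $f=md$ over $\F_q$, and $V/\p V$ is a $C$-module, so $f$ divides $n$.
The dimension formula follows from Theorem~E and $\dim\sigma=\prod_{i=1}^{m-1}(q^{di}-1)$.

A regular elliptic element $u$ generates $\OO_k$ over $\Oh_k$.
If a conjugate of $u$ lies in $C$, then $\F_{q^n}$ embeds in $\bar C$, which forces $f=n$.
This proves the vanishing for $f<n$.

Let $f=n$.
Lift a generator of the multiplicative group of a subfield $\F_{q^n}\subset\bar C$ to an element $\zeta\in C^\times$ of the same order.
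It acts irreducibly on $V/\p V$, so after conjugation $\Oh_k[\zeta]=\OO_k\subset C$.
The normalizer of $\OO_k$ in $G$ is $\mathcal N=\OO_k^\times\rtimes\Gal(\OO/\Oh)$.
Two elements of $C^\times$ of order prime to $p$ are conjugate if their images in $\bar C^\times$ are, by the Schur--Zassenhaus theorem.
Hence every $G$-conjugate of $\zeta$ in $C$ is $C^\times$-conjugate to some ${}^\gamma\zeta$.
Also, ${}^\gamma\zeta$ is $C^\times$-conjugate to $\zeta$ exactly when $\gamma$ lies in $\Gamma=\Gal(\F_{q^n}/\F_{q^d})$.
It follows that $\{g\mid gug\inv\in C\}=C^\times\mathcal N$ and $C^\times\cap\mathcal N=\OO_k^\times\rtimes\Gamma$.
The formula for an induced character becomes
\[
\tr\rho(u)=\frac1m\sum_{\gamma\in\Gal(\OO/\Oh)}\tr\kappa({}^\gamma u)\,\tr\sigma({}^\gamma\bar u).
\]
By \cite{Green}, there is a character $\omega_1$ of $\F_{q^n}^\times$ with $\tr\sigma(\bar u)=(-1)^{m-1}\sum_{\gamma\in\Gamma}\omega_1({}^\gamma\bar u)$ for regular elliptic $u$.
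Since $\tr\kappa$ is $\Gamma$-invariant, Lemma~\ref{lemma:trace} gives the result with $\omega=\omega_0\omega_1$.
\end{proof}

\section{Elliptic data and irreducible matrices}
\label{sec:matrices}

In this section $p\geq nk$.
As $V$ has length $nk$, any product of $p$ elements of a nilpotent subring of $A$ is zero.
So the logarithm is defined on such subrings, and the Campbell--Hausdorff formula holds.
We write $[\ ,\ ]$ for the ring commutator.

\subsection{The datum of a matrix}

\begin{lemma}\label{lemma:log}
Let $(C,Z,\chi)$ be a triple with $C\subset A$.
Let $\xi$ be an additive character of $C$, trivial on $[C,Z]$, such that $\chi=\xi\circ\log$.
\begin{enumerate}
\item We have $\{x,y\}=\xi([x,y])$ for $x\in Z^+$ and $y\in J$.
\item The function $\chi'=\xi\circ\log$ is a character of $1+Z'$, and its refinement has $C'=\{a\in C\mid\xi([a,Z'])=1\}$.
Every extension of $\chi$ to $1+Z'$ arises in this way from some extension of $\xi|_Z$.
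\item Every character of $C$ that agrees with $\xi$ on $C'$ is conjugate to $\xi$ under $1+Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h(t)=\log(1+t)/t$.
For $a\in C$ and $x\in Z^+$ we have $\log(1+ax)-\log(1+xa)=[a,xh(ax)]$, and $xh(ax)\equiv x$ modulo $Z$.
So the value of $\xi$ on this difference is $\xi([a,x])$.
This gives (1), and shows that $\xi$ is trivial on $[Z',Z']$.
Hence $\chi'$ is a character, and $C'$ is as stated.
Distinct extensions of $\xi|_Z$ to $Z'$ give distinct $\chi'$, and there are $|Z'/Z|$ extensions of each kind.
This proves (2).
For (3), use the identity
\begin{equation}\label{eq:conj}
(1+x)\inv a(1+x)=a+[(1+x)\inv a,x].
\end{equation}
For $x\in Z'$, it shows that conjugation by $1+x$ multiplies $\xi$ by $a\mapsto\xi([a,x])$.
As $x$ varies, these are all the characters of $C/C'$.
\end{proof}

Applying the lemma repeatedly to $\xi_X$ defines a datum $\dd(X)=(C,Z,\chi)$, with $\chi=\xi_X\circ\log$ and with $\beta$ equal to $X$ modulo $\p$.
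By (2), every datum is of this form.
By (3), two characters of $A$ with datum $\dd$ that agree on $C$ are conjugate under $C^\times$.
There are two consequences.
First, the similarity classes lying over the class of $\dd$ correspond to the $C^\times$-orbits of characters of $C$ extending $\xi_X|_Z$.
Second,
\begin{equation}\label{eq:reducible}
X\text{ is reducible}\iff\xi_X\text{ is trivial on }C\cap\uu_N\text{ for some summand }N.
\end{equation}
Indeed, if $\xi_X$ is trivial on $C\cap\uu_N$, then $\xi_X|_C$ extends to a character of $A$ that is trivial on $\uu_N$, and this character is conjugate to $\xi_X$.
The converse is clear.

We now describe the orbits.
Since $p>n$, the group of monomial matrices in $\bar C^\times$ has order prime to $p$, so it lifts to a subgroup $\Delta\subset C^\times$.
The additive span $S$ of $\Delta$ is a ring, and $S+J=C$ because $q>2$.
Choose a $\Delta$-invariant extension $\xi^0$ of $\xi_X|_Z$ to $C$.
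It is trivial on $[S,C]$.
By \eqref{eq:conj}, conjugation by $1+x\in H$ multiplies the restriction to $J$ of any extension by $\{\cdot,x\}$.
So $H/(1+Z)$ acts simply transitively on the extensions of $\xi_X|_Z$ to $J$, and the stabilizer of $\xi^0|_J$ is $S^\times(1+Z)$.
By \eqref{eq:conj} again, $1+Z$ fixes every extension to $C$.
Therefore every extension is conjugate to $\xi^0\psi_Y$ for some $Y\in\bar C$, which is unique up to conjugacy.
Here $\psi_Y$ is defined factor by factor and pulled back to $C$.

\subsection{The irreducibility criterion}

\begin{prop}\label{prop:irreducible}
The matrix $X$ is irreducible if and only if $\dd(X)$ satisfies \textup{(E2)} and \textup{(E3)} and $Y$ has irreducible characteristic polynomial.
\end{prop}
\begin{proof}
In \eqref{eq:reducible} we may replace $\xi=\xi_X|_C$ by any $C^\times$-conjugate.
We claim that a conjugate of $\xi$ is trivial on $eC(1-e)$ for some idempotent $e\neq0,1$ if and only if $\psi_Y$ is trivial on $\bar e\bar C(1-\bar e)$ for some idempotent $\bar e\neq 0,1$.

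Given $\bar e$, lift it to $e\in S$.
Then $eC(1-e)\subset[S,C]$, so $\xi^0\psi_Y$ is trivial on $eC(1-e)$.
Conversely, suppose that $\xi$ is trivial on $eC(1-e)$.
After conjugation we have $e\in S$.
Then $\xi$ and $\xi^0$ agree on $Z+eJ(1-e)$.
So their restrictions to $J$ are conjugate under some $1+x$ with $x\in J$ and $(1-e)xe=0$.
This element normalizes $eC(1-e)$.
We may thus assume that $\xi=\xi^0\psi_Y$, and the claim follows.

By the claim, no summand $eV$ satisfies \eqref{eq:reducible} if and only if $\bar C$ is simple and $Y$ has irreducible characteristic polynomial.
Assume this from now on.
If $\xi$ is trivial on $C\cap\uu_N$, then $\chi$ is trivial on $1+(Z\cap\uu_N)$.
So (E3) implies that $X$ is irreducible.

Suppose that (E3) fails for $N$.
Then $\xi$ is trivial on $Z\cap\uu_N$, and after conjugation by $H$ it is trivial on $J\cap\uu_N$.
Write $\xi=\xi^1\psi_Y$, with $\xi^1$ a conjugate of $\xi^0$.
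Then $\xi^1\psi_{Y'}$ is conjugate to $\xi$ for every conjugate $Y'$ of $Y$.
The restriction of $\xi^1$ to $C\cap\uu_N$ is a character of $\bar\uu$.
By Lemmas~\ref{lemma:proper} and~\ref{lemma:finite}(2), some $\psi_{Y'}$ restricts to its inverse.
So $X$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The surjection and its fibres are given by Proposition~\ref{prop:irreducible} and the description of the orbits.
For $m>1$, the number of cuspidal representations of $\GL_m(\F_{q^d})$ equals the number of monic irreducible polynomials of degree $m$ over $\F_{q^d}$.
For $m=1$, the two numbers are $q^d-1$ and $q^d$.
Since $d\geq2$, the inequalities follow from Theorem~A.
\end{proof}

\section{The size of the classification problem}
\label{sec:complexity}

We return to arbitrary $p$.
Suppose that $n=\ell m$ with $m\geq2$.
In this section $\OO$ is the unramified extension of $\Oh$ of degree $\ell$, with fraction field $F'$ and residue field of order $Q=q^\ell$.
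Let $\zeta\in\OO$ be a root of unity of order $Q-1$.
Write $k=2j+\varepsilon$ with $\varepsilon\in\{0,1\}$.

\subsection{Passing from $\GL_m(\OO_k)$ to $G$}

Identify $V$ with $\OO_k^m$, and put $A_0=M_m(\OO_k)$ and $G_0=A_0^\times$.
Averaging over conjugation by $\zeta$ gives a decomposition $A=A_0\oplus A_1$ into $A_0$-bimodules, orthogonal for the trace form.
Then $B=A_0\oplus\p^{j+\varepsilon}A_1$ is a subalgebra, and the projection $\pr\colon B\to A_0$ is a ring homomorphism.
Call an irreducible representation $\rho_0$ of $G_0$ \emph{admissible} if
\begin{enumerate}
\item[(a)] the matrices in $\Omega_1(\rho_0)\subset M_m(\F_Q)$ have the reduction of $\zeta$ as their only eigenvalue;
\item[(b)] for no $\OO_k$-summand $N_0$ does $\rho_0$ have a nonzero vector fixed by $U_{N_0}\cap G_0\cap K_\varepsilon$.
\end{enumerate}
Put $I(\rho_0)=\Ind_{B^\times}^G(\rho_0\circ\pr)$.
For even $k$ this is the induction used in \cite{CMO,Chen}.

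\begin{lemma}\label{lemma:lift}
If $\rho_0$ is admissible, every constituent of $I(\rho_0)$ is cuspidal and not strongly cuspidal.
If $\rho_0$ and $\rho_0'$ are admissible and their restrictions to $G_0\cap K_\varepsilon$ are disjoint, then $I(\rho_0)$ and $I(\rho_0')$ are disjoint.
\end{lemma}
\begin{proof}
The characters of $K_{j+\varepsilon}$ in $\rho_0\circ\pr$ are of the form $\xi_X$, with $X\in A_0$ and $X-\zeta$ nilpotent.
So the class $\Omega_1$ of any constituent has as characteristic polynomial the $m$th power of an irreducible polynomial of degree $\ell$.
Note that $X^{Q^s}=\zeta$ for large $s$.
Note also that for $g\in1+\p^jA_1$ and $h\in G_0\cap K_\varepsilon$,
\begin{equation}\label{eq:pr}
ghg\inv\in B^\times\quad\text{and}\quad\pr(ghg\inv)=h,
\end{equation}
because $ghg\inv-h=[g,h]g\inv\in\p^{j+\varepsilon}A_1$.

Suppose that $\rho_0\circ\pr$ has a nonzero vector fixed by $B^\times\cap U_N$.
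Then one of the $\xi_X$ is trivial on $K_{j+\varepsilon}\cap U_N$.
So $X$, and hence $\zeta$, preserves $N$ modulo $\p^j$.
Average a projection onto $N$ over the powers of $\zeta$, and lift the result from $A_0/\p^jA_0$ to an idempotent of $A_0$.
Its image is an $\OO_k$-summand congruent to $N$ modulo $\p^j$.
As $K_j\subset(1+\p^jA_1)G_0$, we obtain $N=gN_0$ with $g\in1+\p^jA_1$ and $N_0$ an $\OO_k$-summand.
By \eqref{eq:pr}, this contradicts (b).
The first assertion now follows from Mackey's formula and Lemma~\ref{lemma:basic}.

Suppose that $g\in G$ intertwines $\rho_0\circ\pr$ with $\rho_0'\circ\pr$.
Then it conjugates one of the matrices $X$ for $\rho_0$ to one for $\rho_0'$ modulo $\p^j$, and so it commutes with $\zeta$ modulo $\p^j$.
Thus $g\in(1+\p^jA_1)G_0$.
By \eqref{eq:pr}, $\rho_0$ and $\rho_0'$ have a common constituent on $G_0\cap K_\varepsilon$.
\end{proof}

\subsection{Admissible representations attached to lattices}

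We use a minimal stratum in the sense of \cite{BK}, but place it in maximal compact subgroups that are not adapted to its lattice chain.
This follows a suggestion made at the end of \cite[Section~5]{AOPS}.
The facts needed about the stratum are standard, and we include their proofs.

Let $E=F'(\Pi)$ with $\Pi^m=\p$, and let $\OO_E$ be its ring of integers.
Let $\PP^i$ be the set of $y\in\End_{F'}(E)$ such that $y\Pi^s\OO_E\subset\Pi^{s+i}\OO_E$ for all $s$.
Put $\psi'(x)=\psi(\p\inv\tr_{F'/F}x)$.
Under the pairing $\psi'(\tr xy)$, the annihilator of $\PP^i$ is $\PP^{1-i}$.

Choose a positive integer $a_0$ prime to $m$ with $m/2-2\leq a_0\leq m/2$.
One of $1$, $(m-1)/2$, $m/2-1$ and $m/2-2$ will do.
Put
\[
a'=(j-1)m+a_0,\qquad a=a'+\varepsilon m,\qquad c=\lceil a'/2\rceil,\qquad b=a+1-c.
\]
Since $1\leq c\leq a'\leq(j-\frac12)m$ and $2c\leq a'+1$, we have
\begin{equation}\label{eq:ineq}
b\geq c+\varepsilon m,\qquad b\leq a<2b,\qquad a+c\leq(k-1)m.
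\end{equation}
Let $\alpha=\Pi^{-a}$.
Then $\theta(1+y)=\psi'(\tr\alpha y)$ is a character of $1+\PP^b$, trivial on $1+\PP^{a+1}$.
The elements that define the same character form the coset $\mathcal A=\alpha+\PP^{1-b}=\alpha(1+\PP^c)$.

Let $L$ be an $\OO$-lattice with $\Pi^c\OO_E\subset L\subset\OO_E$.
Then $\PP^c\subset\End(L)\subset\PP^{1-m-c}$.
By \eqref{eq:ineq},
\[
\p^k\End(L)\subset\PP^{a+1}\subset\PP^b\subset\p^\varepsilon\End(L).
\]
Choose an irreducible representation $\rho_L$ of $\GL(L)$ containing $\theta$.
It is trivial on $1+\p^k\End(L)$, so a basis of $L$ makes it a representation of $G_0$.
The image of $1+\PP^b$ in $G_0$ lies in $K_\varepsilon$.
Fix a character $\varphi$ of $\OO_k^\times$ with $\varphi(1+\p^{k-1}t)=\psi'(\zeta t)$.

\begin{lemma}\label{lemma:lattice}
The representation $\rho_L\otimes(\varphi\circ\det)$ is admissible.
If $\rho_L$ and $\rho_{L'}$ have a common constituent on $G_0\cap K_\varepsilon$, then $L'\in E^\times L$.
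\end{lemma}
\begin{proof}
Some character of $1+\p^{k-1}\End(L)$ in $\rho_L$ agrees with $\theta$ on the intersection with $1+\PP^b$.
By duality, $\Omega_1(\rho_L)$ contains the reduction of an element of $\p^{k-1}\mathcal A$.
This set lies in $\PP^1$, so $\Omega_1(\rho_L)$ is nilpotent, and the twist satisfies (a).

Suppose that (b) fails.
By Mackey's formula, $\theta$ is trivial on the intersection of $1+\PP^b$ with the unipotent radical attached to an $F'$-subspace $0\neq W\subsetneq E$.
By duality, some $x\in\mathcal A$ preserves $W$.
Now $x\Pi^s\OO_E=\Pi^{s-a}\OO_E$ for all $s$.
So the nonempty set of $s$ with $W\cap\Pi^s\OO_E\neq W\cap\Pi^{s+1}\OO_E$ is stable under translation by $-a$, as well as by $\pm m$.
Since $a$ is prime to $m$, this set is $\mathbf Z$.
Hence $W=E$, a contradiction.

If the restrictions have a common constituent, then by Clifford theory they have the same constituents.
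By Mackey's formula, $\theta$ is then intertwined by some $g\in\GL_{F'}(E)$ with $gL=L'$.
By duality, $x_1g=gx_2$ with $x_1,x_2\in\mathcal A$.
Let $g\in\PP^v\smallsetminus\PP^{v+1}$.
Then $\alpha g\alpha\inv\equiv g$ modulo $\PP^{v+c}$.
Conjugation by $\alpha$ permutes the coordinates of $\PP^i/\PP^{i+1}\cong\F_Q^m$ transitively, so its fixed vectors are the multiples of $\Pi^i$.
Successive approximation gives $g\in E+\PP^{v+c}$, whence $g\in E^\times(1+\PP^c)$.
As $1+\PP^c$ stabilizes $L$, we get $L'\in E^\times L$.
\end{proof}

\subsection{Proof of Theorem~D}

If $n$ is composite, Lemmas~\ref{lemma:lift} and~\ref{lemma:lattice} with $L=\OO_E$ produce a cuspidal representation that is not strongly cuspidal.
If $n$ is prime, there is none, by \cite[Theorem~A]{AOPS}.

For the upper bound, let $\rho$ be cuspidal.
By \cite[Proposition~4.4]{AOPS}, the characteristic polynomial of $\Omega_1(\rho)$ is a power of one irreducible polynomial.
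Its degree $\delta$ divides $n$, and $\delta\geq\ell$ by Lemma~\ref{lemma:basic}.
There are at most $q^n$ such polynomials.
The irreducible representations of $G$ belonging to one of them are in bijection with the nilpotent-orbit representations of $\GL_{n/\delta}$ over the unramified extension of $\Oh_k$ of degree $\delta$ (\cite[Theorem~2.13]{Hill}; see also \cite[Theorem~B]{CMO}).
That group has order at most $q^{kn^2/\delta}$.
Hence $\log_qc(n,k)\leq n+kn^2/\ell\leq2kn^2/\ell$.

For the lower bound, put $m=n/\ell$, and suppose first that $m<200$.
By \cite[Theorems~A and~B]{AOPS}, the strongly cuspidal representations are cuspidal and correspond to Galois orbits of strongly primitive characters of the unramified torus.
Those extending one primitive character of its last congruence subgroup already number
\[
(q^n-1)q^{n(k-2)}\geq q^{nk/4}\geq q^{kn^2/(800\ell)}.
\]

Suppose now that $m\geq200$.
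Then $c\geq km/12-1\geq km/13$, and $t=\min(c,m)$ satisfies $t\geq m/7>20$.
As an $\OO$-module, $\OO_E/\Pi^c\OO_E$ is the direct sum of the cyclic modules generated by $1,\Pi,\dots,\Pi^{t-1}$.
Their lengths are non-increasing, and each is at least $\lfloor c/t\rfloor\geq c/(2t)$.
Consider the graphs of the homomorphisms from the sum of the first $\lceil t/2\rceil$ of these modules to the sum of the others.
They give at least
\[
Q^{\lceil t/2\rceil\lfloor t/2\rfloor c/(2t)}\geq Q^{tc/10}
\]
lattices $L$, each of which contains a unit of $\OO_E$.
Two of them can be proportional under $E^\times$ only through a unit, and $1+\Pi^c\OO_E$ stabilizes each of them.
So at most $Q^c$ lie in any one class.
By Lemmas~\ref{lemma:lift} and~\ref{lemma:lattice},
\[
c(n,k)\geq Q^{tc/10-c}\geq Q^{tc/20}\geq Q^{km^2/1820}=q^{kn^2/(1820\ell)}.
\]
This completes the proof.
\qed

\begin{thebibliography}{99}

\bibitem{AD} C.~A.~M. Andr\'e and J.~Dias, \emph{Smooth representations of unit groups of split basic algebras over non-Archimedean local fields}, arXiv:1910.14639.

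\bibitem{AOPS} A.-M. Aubert, U.~Onn, A.~Prasad and A.~Stasinski, \emph{On cuspidal representations of general linear groups over discrete valuation rings}, Israel J. Math. \textbf{175} (2010), 391--420; arXiv:0706.0058.

\bibitem{Boyarchenko} M.~Boyarchenko, \emph{Representations of unipotent groups over local fields and Gutkin's conjecture}, arXiv:1003.2742.

\bibitem{BK} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Annals of Mathematics Studies 129, Princeton University Press, 1993.

\bibitem{Chen} Z.~Chen, \emph{Jordan induction for $\GL_n(\mathcal O)$}, arXiv:2609.35393.

\bibitem{CMO} T.~Crisp, E.~Meir and U.~Onn, \emph{An inductive approach to representations of general linear groups over compact discrete valuation rings}, arXiv:2005.05553.

\bibitem{Gelfand} S.~I. Gel'fand, \emph{Representations of the full linear group over a finite field}, Math. USSR-Sb. \textbf{12} (1970), 13--39.

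\bibitem{Gerardin} P.~G\'erardin, \emph{Construction de s\'eries discr\`etes $p$-adiques}, Lecture Notes in Mathematics 462, Springer, 1975.

\bibitem{Green} J.~A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

\bibitem{Halasi} Z.~Halasi, \emph{On the characters and commutators of finite algebra groups}, J. Algebra \textbf{275} (2004), 481--487.

\bibitem{Hill} G.~Hill, \emph{A Jordan decomposition of representations for $\GL_n(\mathcal O)$}, Comm. Algebra \textbf{21} (1993), 3529--3543.

\bibitem{Howe} R.~Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. \textbf{73} (1977), 365--381.

\bibitem{Isaacs} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{Jackson} A.~Jackson, \emph{A polynomial result for dimensions of irreducible representations of smooth affine group schemes over principal ideal local rings}, arXiv:2405.13724.

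\bibitem{KOS} R.~Krakovski, U.~Onn and P.~Singla, \emph{Regular characters of groups of type $A_n$ over discrete valuation rings}, J. Algebra \textbf{496} (2018), 116--137.

\bibitem{Singla} P.~Singla, \emph{On representations of general linear groups over principal ideal local rings of length two}, arXiv:1001.5304.

\bibitem{SS} A.~Stasinski and S.~Stevens, \emph{The regular representations of $\GL_N$ over finite local principal ideal rings}, Bull. Lond. Math. Soc. \textbf{49} (2017), 1066--1084.

\end{thebibliography}

\end{document}
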